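\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\ep{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The prime geodesic theorem with exponent $29/42$]{The prime geodesic theorem for the modular group with exponent $29/42$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The prime geodesic theorem counts closed geodesics on the modular surface.
Soundararajan and Young proved it with error exponent $25/36$, and Acosta Reche has recently improved their estimate.
Here we obtain the exponent $29/42$.
More generally, we show that if the $L$-functions of quadratic Dirichlet characters have no zeros in $\re(s)>\beta$, then the exponent $\frac12+\frac1{7-2\beta}$ is admissible.
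The value $\beta=7/8$ is supplied by a recent theorem of OpenAI.
The proof interpolates between the Lindel\"of bound in the zero-free half-plane and Weil's bound for Kloosterman sums, and then applies a spectral estimate of Luo and Sarnak.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma:=\PSL_2(\Z)$. A hyperbolic conjugacy class $\{P\}$ of $\Gamma$ corresponds to a closed geodesic on $\Gamma\backslash\H$ of length $\log N(P)$, where $N(P)$ is the norm of $P$.
Each such $P$ is a positive power of a primitive element $P_0$, and we define
\[
	\Psi(x):=\sum_{N(P)\leq x}\log N(P_0).
\]
The prime geodesic theorem asserts that
\begin{equation}\label{eq:pgt}
	\Psi(x)=x+O\left(x^{\theta+\ep}\right)
\end{equation}
for some $\theta<1$.
Selberg's trace formula gives $\theta=\frac34$.
Since the Selberg zeta function of $\Gamma$ satisfies an analogue of the Riemann hypothesis, it is conjectured that $\theta=\frac12$ is admissible.

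Iwaniec \cite{Iwaniec} was the first to go below $\frac34$; he obtained $\frac{35}{48}$ by means of the Kuznetsov formula.
Luo and Sarnak \cite{LS} reached $\frac7{10}$, and Cai \cite{Cai} reached $\frac{71}{102}$.
Soundararajan and Young \cite{SY} combined the work of Luo and Sarnak with a formula of Kuznetsov and Bykovski\u{\i} \cite{Bykovskii}, which expresses $\Psi(x)$ in terms of quadratic $L$-functions.
With the subconvexity bound of Conrey and Iwaniec \cite{CI}, this gave $\theta=\frac{25}{36}=0.6944\ldots$.
Acosta Reche \cite{AR} has recently obtained a further improvement.

We prove the following estimate, in which $\frac{29}{42}=0.6904\ldots$.

\begin{theorem}\label{thm:main}
For $x\geq2$ and any $\ep>0$ we have
\[
	\Psi(x)=x+O\left(x^{\frac{29}{42}+\ep}\right).
\]
\end{theorem}

Theorem~\ref{thm:main} may be read as a statement about class numbers.
For a positive non-square discriminant $d$, let $h(d)$ be the number of proper equivalence classes of primitive binary quadratic forms of discriminant $d$.
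Let $\varepsilon_d=\frac12(t+u\sqrt d)$, where $(t,u)$ is the least positive solution of $t^2-du^2=4$.

\begin{corollary}\label{cor:class}
For $y\geq2$ and any $\ep>0$ we have
\[
	\sum_{\varepsilon_d\leq y}h(d)=\li(y^2)+O\left(y^{\frac{29}{21}+\ep}\right).
\]
\end{corollary}

Our arithmetic input is a zero-free half-plane.
For $\frac12\leq\beta<1$, let $Z(\beta)$ denote the statement
\begin{equation}\label{eq:Z}
	L(s,\chi)\neq0\ \text{ for $\re(s)>\beta$ and every primitive quadratic character $\chi$.}
\end{equation}
In the recent preprint \cite{OpenAI}, OpenAI proved that no Dirichlet $L$-function has a zero with $\re(s)>\frac78$; in particular, $Z(\frac78)$ holds.
We use this theorem as a black box, and Theorem~\ref{thm:main} and Corollary~\ref{cor:class} depend on it.
Theorem~\ref{thm:main} is the case $\beta=\frac78$ of the next result, whose proof does not use \cite{OpenAI}.

\begin{theorem}\label{thm:general}
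Suppose that $Z(\beta)$ holds. Then \eqref{eq:pgt} holds with
\[
	\theta=\frac12+\frac1{7-2\beta}.
\]
\end{theorem}

As $\beta\to1$, this exponent tends to that of Luo and Sarnak.
At $\beta=\frac12$ it equals $\frac23$, which is the exponent given by \cite{SY} under the Lindel\"of hypothesis.
Any enlargement of the zero-free half-plane (see, for example, \cite{Liu}) lowers the exponent in Theorem~\ref{thm:main}.
However, Theorem~\ref{thm:general} does not reach the conjectured value $\frac12$ for any $\beta$, and that conjecture remains open.

The main step concerns short intervals.
Using zero density estimates, Bykovski\u{\i} \cite{Bykovskii} proved that $\Psi(x+u)-\Psi(x)\sim u$ when $x^{\frac12+\ep}\leq u\leq x$.
We obtain an explicit power saving throughout this range.

\begin{theorem}\label{thm:short}
Suppose that $Z(\beta)$ holds. Then for $x\geq 2$ and $\sqrt x\leq u\leq x$ we have
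\begin{equation}\label{eq:short}
	\Psi(x+u)-\Psi(x)=u+O\left(x^{\frac12+\ep}\left(\frac u{\sqrt x}\right)^{\frac1{3-2\beta}}\right).
\end{equation}
For $\beta=\frac78$ the error term is $O\big(x^{\frac1{10}+\ep}u^{\frac45}\big)$.
\end{theorem}

The structure of the argument is due to Soundararajan and Young \cite{SY}, who pair a short interval estimate with the Luo--Sarnak bound for a smoothed version of $\Psi(x)$.
Lemma~\ref{lem:kloosterman} and the smoothing in Section~\ref{sec:proof} are essentially theirs, and we include proofs for convenience.
The difference lies in Proposition~\ref{prop:average}.
They estimate the $L$-functions on the critical line, where a power of the conductor is lost.
We stop at the edge of the zero-free half-plane, where the loss is only $x^\ep$.

\section{Preliminaries}

In this section we collect the facts on which the proofs rely.
We write $s=\sigma+it$ and $e(z):=e^{2\pi iz}$, and $\tau$ denotes the divisor function.
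The small positive number $\ep$ may change from one occurrence to the next, and implied constants may depend on $\ep$ and $\beta$.

\subsection{Closed geodesics and quadratic congruences}
Suppose that $\delta\equiv0,1\pmod4$ is not a square. For $c\geq1$ let
\[
	\rho_c(\delta):=\#\left\{b\bmod 2c\ :\ b^2\equiv\delta\pmod{4c}\right\}.
\]
For $\sigma>1$ we have the absolutely convergent series
\begin{equation}\label{eq:def-L}
	\mathcal L(s,\delta):=\frac{\zeta(2s)}{\zeta(s)}\sum_{c=1}^\infty\frac{\rho_c(\delta)}{c^s}.
\end{equation}
Write $\delta=D\ell^2$, where $D$ is a fundamental discriminant, and let $\chi_D$ be the associated primitive quadratic character.
Zagier \cite{Zagier} showed that
\begin{equation}\label{eq:factor}
	\mathcal L(s,\delta)=L(s,\chi_D)\sum_{a\mid\ell}\frac{\mu(a)\chi_D(a)}{a^s}\sum_{b\mid \ell/a}b^{1-2s}.
\end{equation}
In particular, $\mathcal L(s,\delta)$ is entire.

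If $n\geq3$, then $n^2-4$ is a non-square discriminant.
A class of trace $n$ has norm at most $x$ precisely when $n\leq x^{1/2}+x^{-1/2}$.
The formula of Kuznetsov and Bykovski\u{\i} (see \cite{Bykovskii} or \cite[\S2]{SY}) states that
\begin{equation}\label{eq:KB}
	\Psi(x)=2\sum_{3\leq n\leq x^{1/2}+x^{-1/2}}\sqrt{n^2-4}\ \mathcal L(1,n^2-4).
\end{equation}

\subsection{The spectrum of the Laplacian}
Let $\frac14+t_j^2$, with $t_j>0$, run through the eigenvalues of the Maass cusp forms on $\Gamma\backslash\H$, and set $s_j:=\frac12+it_j$.
By Weyl's law there are $O(T^2)$ indices $j$ with $t_j\leq T$.
Iwaniec \cite{Iwaniec} proved that for $1\leq T\leq x^{1/2}(\log x)^{-2}$ we have
\begin{equation}\label{eq:explicit}
	\Psi(x)=x+2\re\sum_{t_j\leq T}\frac{x^{s_j}}{s_j}+O\left(\frac xT\log^2x\right).
\end{equation}
Luo and Sarnak \cite{LS} proved that for $x,T\geq2$ we have
\[
	\sum_{t_j\leq T}x^{it_j}\ll x^{\frac18}T^{\frac54}(xT)^\ep.
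\]
By partial summation it follows that
\begin{equation}\label{eq:LS}
	\sum_{t_j\leq T}\frac{x^{s_j}}{s_j}\ll x^{\frac58}T^{\frac14}(xT)^\ep.
\end{equation}

\subsection{Bounds in a zero-free half-plane}
The next lemma is Littlewood's deduction of the Lindel\"of hypothesis from the Riemann hypothesis (see \cite[\S14.2]{Titchmarsh}), with the conductor taken into account.

\begin{lemma}\label{lem:lindelof}
Suppose that $Z(\beta)$ holds and that $0<\eta<1-\beta$. Then for $\beta+\eta\leq\sigma\leq3$ we have
\[
	\mathcal L(s,\delta)\ll_\eta\big(|\delta|(|t|+2)\big)^\eta.
\]
\end{lemma}

\begin{proof}
Set $\mathfrak q:=|D|(|t|+2)$, and consider circles centered at $z_0=3+it$.
By \eqref{eq:Z}, the branch of $\log L(z,\chi_D)$ given by the Euler product is holomorphic for $\re(z)>\beta$.
Partial summation gives $L(z,\chi_D)\ll|Dz|$ for $\re(z)\geq\frac12$, so
\[
	\re\log L(z,\chi_D)\leq\log\mathfrak q+O(1)\qquad\text{for }|z-z_0|\leq3-\beta-\tfrac\eta3.
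\]
We also have $\log L(z,\chi_D)\ll1$ for $|z-z_0|\leq1$.
The Borel--Carath\'eodory theorem therefore gives
\[
	\log L(z,\chi_D)\ll_\eta\log\mathfrak q\qquad\text{for }|z-z_0|\leq3-\beta-\tfrac{2\eta}3.
\]
By Hadamard's three circles theorem, there is a number $\kappa=\kappa(\beta,\eta)<1$ such that
\[
	\log L(z,\chi_D)\ll_\eta(\log\mathfrak q)^\kappa\qquad\text{for }|z-z_0|\leq3-\beta-\eta.
\]
The last disc contains $s$, so $L(s,\chi_D)\ll_\eta\mathfrak q^{\eta}$.
For $\sigma\geq\frac12$ the finite sum in \eqref{eq:factor} has absolute value at most $\tau(\ell)^2\ll_\eta\ell^{2\eta}$, and this proves the lemma.
\end{proof}

\section{Kloosterman sums and the numbers $\rho_c(n^2-4)$}

For each modulus $c$, the average of $\rho_c(n^2-4)$ over an interval is governed by the Kloosterman sums
\[
	S(k,k;c):=\sum_{\substack{a\bmod c\\(a,c)=1}}e\left(\frac{k(a+\overline a)}c\right),\qquad a\overline a\equiv1\pmod c.
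\]
These satisfy the Weil bound (see \cite[Corollary 11.12]{IK})
\begin{equation}\label{eq:weil}
	|S(k,k;c)|\leq\tau(c)\,(k,c)^{\frac12}c^{\frac12}.
\end{equation}

\begin{lemma}\label{lem:kloosterman}
Let $I$ be a set of $H$ consecutive integers, each at least $3$. Then for every $c\geq1$ we have
\[
	\sum_{n\in I}\rho_c(n^2-4)=\frac{\varphi(c)}cH+O\left(c^{\frac12+\ep}\right).
\]
The implied constant does not depend on $I$.
\end{lemma}

\begin{proof}
If $b^2\equiv n^2-4\pmod{4c}$, then $b\equiv n\pmod2$.
Write $b=2a-n$, so that the classes $b\bmod 2c$ of this parity correspond to the classes $a\bmod c$.
Since
\[
	b^2-(n^2-4)=4(a^2-an+1),
\]
the congruence holds if and only if $(a,c)=1$ and $a+\overline a\equiv n\pmod c$.
Detecting the last condition with additive characters gives
\[
	\rho_c(n^2-4)=\frac1c\sum_{-c/2<k\leq c/2}S(k,k;c)\,e\left(-\frac{kn}c\right).
\]
We sum this identity over $n\in I$. The term $k=0$ contributes $H\varphi(c)/c$.
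For $0<|k|\leq c/2$ we have $\sum_{n\in I}e(-kn/c)\ll c/|k|$, so by \eqref{eq:weil} the other terms contribute
\[
	\ll\tau(c)c^{\frac12}\sum_{1\leq k\leq c/2}\frac{(k,c)^{\frac12}}k\ll\tau(c)^2c^{\frac12}\log2c.\qedhere
\]
\end{proof}

\section{Proof of the short interval formula}

In this section we prove Theorem~\ref{thm:short}.
By \eqref{eq:KB}, the task is to estimate the average of $\mathcal L(1,n^2-4)$ over a short range of $n$.

\begin{proposition}\label{prop:average}
Suppose that $Z(\beta)$ holds. Let $I\subseteq[3,X]$ be a set of $H\geq1$ consecutive integers. Then
\[
	\sum_{n\in I}\mathcal L(1,n^2-4)=H+O\left(H^{\frac1{3-2\beta}}X^\ep\right).
\]
\end{proposition}

\begin{proof}
Fix $\eta$ with $0<\eta<1-\beta$, and define
\[
	F(s):=\sum_{n\in I}\mathcal L(s,n^2-4)-H\,\frac{\zeta(2s)}{\zeta(s+1)}.
\]
The error term in the proposition is $F(1)$.
We study $F$ in the strip
\begin{equation}\label{eq:strip}
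	\beta+\eta\leq\sigma\leq\tfrac32+\eta.
\end{equation}
Since $\beta\geq\frac12$, the quotient $\zeta(2s)/\zeta(s+1)$ is holomorphic and $O_\eta(1)$ there.
Thus $F$ is holomorphic in \eqref{eq:strip}, and Lemma~\ref{lem:lindelof} shows that throughout this strip we have
\begin{equation}\label{eq:left}
	F(s)\ll_\eta HX^{2\eta}(|t|+2)^\eta.
\end{equation}

On the right edge there is a bound which is independent of $H$ and $X$.
From \eqref{eq:def-L} and the identity $\sum_c\varphi(c)c^{-1-s}=\zeta(s)/\zeta(s+1)$ we find that for $\sigma>1$,
\[
	F(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{c=1}^\infty\frac1{c^s}\left(\sum_{n\in I}\rho_c(n^2-4)-\frac{\varphi(c)}cH\right).
\]
Lemma~\ref{lem:kloosterman}, with $\ep=\eta/2$, now gives
\begin{equation}\label{eq:right}
	F\left(\tfrac32+\eta+it\right)\ll_\eta\sum_{c=1}^\infty c^{-1-\eta/2}\ll_\eta1.
\end{equation}

Set $G(s):=F(s)e^{(s-1)^2}$.
By \eqref{eq:left} and \eqref{eq:right}, the function $G$ is bounded in the strip \eqref{eq:strip}, is $O_\eta(HX^{2\eta})$ on its left edge, and is $O_\eta(1)$ on its right edge.
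We have
\[
	1=\vartheta(\beta+\eta)+(1-\vartheta)\left(\tfrac32+\eta\right),\qquad\text{where }\ \vartheta:=\frac{1+2\eta}{3-2\beta}\in(0,1).
\]
Hadamard's three lines theorem and the inequality $H\leq X$ therefore give
\[
	F(1)=G(1)\ll_\eta\left(HX^{2\eta}\right)^\vartheta\leq H^{\frac1{3-2\beta}}X^{4\eta}.
\]
Since $\eta$ may be taken arbitrarily small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume that $x$ is large. Set
\[
	X_0:=x^{\frac12}+x^{-\frac12},\qquad X_1:=(x+u)^{\frac12}+(x+u)^{-\frac12}.
\]
Since $\sqrt x\leq u\leq x$, we have $X_1\ll\sqrt x$, and the interval $(X_0,X_1]$ contains $O(u/\sqrt x)$ integers.
By \eqref{eq:KB},
\[
	\Psi(x+u)-\Psi(x)=2\sum_{X_0<n\leq X_1}\sqrt{n^2-4}+2\sum_{X_0<n\leq X_1}\sqrt{n^2-4}\,\big(\mathcal L(1,n^2-4)-1\big).
\]
Since $\sqrt{n^2-4}=n+O(1/n)$, the first term equals
\[
	X_1^2-X_0^2+O(\sqrt x)=u+O(\sqrt x).
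\]
In the second term, the weight $\sqrt{n^2-4}$ is increasing and is $O(\sqrt x)$.
By partial summation and Proposition~\ref{prop:average}, this term is
\[
	\ll\sqrt x\max_{X_0<y\leq X_1}\left|\sum_{X_0<n\leq y}\big(\mathcal L(1,n^2-4)-1\big)\right|\ll x^{\frac12+\ep}\left(\frac u{\sqrt x}\right)^{\frac1{3-2\beta}}.
\]
This gives \eqref{eq:short}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

Write $E(x):=\Psi(x)-x$.
Fix a smooth function $w\geq0$ which is supported in $[1,2]$ and has integral $1$, and define
\[
	E(x;Y):=\int_1^2E(x+vY)\,w(v)\,dv.
\]
Averaging in this way removes the eigenvalues with $t_j$ much larger than $x/Y$.

\begin{lemma}\label{lem:smooth}
Suppose that $x$ is large and that $x^{\frac7{10}}\leq Y\leq x/2$. Then
\[
	E(x;Y)\ll x^{\frac78+\ep}Y^{-\frac14}+x^{\frac23+\ep}.
\]
\end{lemma}

\begin{proof}
We may suppose that $\ep<\frac1{30}$. Set
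\[
	T:=x^{\frac13},\qquad T_1:=x^{1+\ep}/Y,
\]
so that $2\leq T_1\leq T$.
We apply \eqref{eq:explicit}, with this value of $T$, at each point $x+vY\in[x,2x]$. This gives
\[
	E(x;Y)=2\re\sum_{t_j\leq T}\frac1{s_j}\int_1^2(x+vY)^{s_j}w(v)\,dv+O\left(x^{\frac23}\log^2x\right).
\]
For any positive integer $A$, integrating by parts $A$ times gives
\[
	\int_1^2(x+vY)^{s_j}w(v)\,dv=\frac{(-1)^AY^{-A}}{(s_j+1)\cdots(s_j+A)}\int_1^2(x+vY)^{s_j+A}w^{(A)}(v)\,dv\ll_Ax^{\frac12}\left(\frac x{Yt_j}\right)^A.
\]
For $t_j>T_1$ this is $O_A(x^{\frac12-A\ep})$.
Taking $A$ large and using Weyl's law, we see that the terms with $T_1<t_j\leq T$ contribute $O(1)$.

For the terms with $t_j\leq T_1$ we take the sum inside the integral and apply \eqref{eq:LS} for each $v$.
Their contribution is
\[
	\ll x^{\frac58+2\ep}T_1^{\frac14}\ll x^{\frac78+3\ep}Y^{-\frac14}.
\]
Renaming $\ep$ gives the lemma.
\end{proof}

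\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
Suppose that $Z(\beta)$ holds and that $x$ is large. Choose
\[
	Y:=x^{\frac12}H,\qquad H:=x^{\frac{3-2\beta}{7-2\beta}}.
\]
Since $\frac12\leq\beta<1$, we have $x^{\frac7{10}}\leq Y\leq x^{\frac56}$.
By the definition of $E(x;Y)$,
\[
	E(x)=E(x;Y)-\int_1^2\big(\Psi(x+vY)-\Psi(x)-vY\big)\,w(v)\,dv.
\]
We estimate the first term by Lemma~\ref{lem:smooth} and the second by Theorem~\ref{thm:short} with $u=vY$. We obtain
\[
	E(x)\ll x^\ep\left(x^{\frac34}H^{-\frac14}+x^{\frac12}H^{\frac1{3-2\beta}}+x^{\frac23}\right).
\]
With our choice of $H$, each of the first two terms in parentheses equals $x^{\frac12+\frac1{7-2\beta}}$.
This is at least $x^{\frac23}$, because $\beta\geq\frac12$.
This proves Theorem~\ref{thm:general}.

By \cite{OpenAI} we may take $\beta=\frac78$. Then
\[
	\frac12+\frac1{7-2\beta}=\frac12+\frac4{21}=\frac{29}{42},
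\]
which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The classes which are not primitive contribute $O(x^{\frac12}\log x)$ to $\Psi(x)$.
By Theorem~\ref{thm:main} and partial summation, the number of primitive classes of norm at most $x$ is therefore
\[
	\li(x)+O\left(x^{\frac{29}{42}+\ep}\right).
\]
The norms of the primitive classes are the numbers $\varepsilon_d^2$, each discriminant $d$ being counted $h(d)$ times \cite{Sarnak}.
It remains to take $x=y^2$.
\end{proof}

\end{document}
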